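\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Kotani theory and rational frequency approximants]{Kotani theory and rational frequency approximants of quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

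\begin{abstract}
Let $H_{\alpha,\theta}$ be a one-frequency Schr\"odinger operator with $\alpha$ irrational. For analytic potentials, Jitomirskaya and Marx proved that the union and the intersection over $\theta$ of the spectra of suitable rational approximants converge, almost everywhere, to the spectrum and to the absolutely continuous spectrum of $H_{\alpha,\theta}$. We give a short proof that needs no KAM theory, renormalization, quantization of the acceleration or duality. Its main step is to smooth, by a convolution, the invariant quadratic form provided by Kotani theory. The proof applies to all Lipschitz potentials if the absolutely continuous spectrum is replaced by its essential support.
\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be a real Lipschitz function on $\T=\R/\Z$. For a frequency $\beta\in\R$ and a phase $\theta\in\T$, define an operator on $\ell^2(\Z)$ by
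\begin{equation}
(H_{\beta,\theta}\psi)_j=\psi_{j-1}+\psi_{j+1}+v(\theta+j\beta)\psi_j .
\end{equation}
Throughout, $\alpha$ is a fixed irrational number and $p_n/q_n$ are its continued fraction convergents. The spectrum $\Sigma(\alpha)$ and the absolutely continuous spectrum $\Sigma_{\mathrm{ac}}(\alpha)$ of $H_{\alpha,\theta}$ are the same for all phases \cite{AS,LS}.

Numerical work on these operators is done at rational frequencies, so one would like to recover both sets from the periodic operators $H_{p_n/q_n,\theta}$. The periodic spectra do depend on the phase. Following \cite{AMS}, one therefore considers
\begin{equation}
S_+(\beta)=\bigcup_{\theta\in\T}\sigma(H_{\beta,\theta}),\qquad
S_-(\beta)=\bigcap_{\theta\in\T}\sigma_{\mathrm{ac}}(H_{\beta,\theta}).
\end{equation}
For Borel subsets of $\R$, we write $B_n\to B$ if $\chi_{B_n}\to\chi_B$ Lebesgue almost everywhere, and $\abs{B}$ denotes Lebesgue measure. Our purpose is to give a short proof of the following theorem, whose first part is the analytic case of a conjecture of Y.~Last.

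\begin{theorem}[Jitomirskaya--Marx {\cite[Theorem 1.1]{JM}}]\label{thm_main}
Let $v$ be analytic and $\alpha$ irrational. Along a subsequence of the convergents,
\begin{itemize}
\item[(i)] $S_-(p_n/q_n)\to S_-(\alpha)=\Sigma_{\mathrm{ac}}(\alpha)$,
\item[(ii)] $S_+(p_n/q_n)\to S_+(\alpha)=\Sigma(\alpha)$.
\end{itemize}
\end{theorem}

Let $\cZ\subseteq\Sigma(\alpha)$ be the set of energies at which the Lyapunov exponent of frequency $\alpha$ vanishes. It is an essential support of the absolutely continuous spectrum. For analytic $v$ it differs from $\Sigma_{\mathrm{ac}}(\alpha)$ by a null set (see the end of Sec.~\ref{sec_prelim}). Theorem \ref{thm_main} is thus a special case of the statement we actually prove.

\begin{theorem}\label{thm_lip}
Let $v$ be Lipschitz and $\alpha$ irrational. Then
\begin{equation}\label{eq_meas}
\abs{S_-(p_n/q_n)\,\triangle\,\cZ}\to0\qquad\text{as }n\to\infty .
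\end{equation}
Along a subsequence, both $S_-(p_n/q_n)\to\cZ$ and $S_+(p_n/q_n)\to\Sigma(\alpha)$.
\end{theorem}

\begin{remark}
It was asked in \cite{JM} whether analyticity can be relaxed while keeping all irrational frequencies. Theorem \ref{thm_lip} does this for part (ii), and for part (i) with $\cZ$ as the limit. For a Lipschitz potential, part (i) as literally stated holds if and only if $\abs{\Sigma_{\mathrm{ac}}(\alpha)\setminus\cZ}=0$. We do not claim that this is always the case.
\end{remark}

The proof in \cite{JM} starts from the theorem of Avila, Fayad and Krikorian \cite{AFK}, obtained by renormalization and a KAM scheme, that the transfer matrices are analytically conjugate to rotations for almost every $E\in\cZ$. It then uses the quantization of the acceleration \cite{Av}, Aubry duality, two moduli of continuity for $S_+$ \cite{AMS,JK}, and estimates for real-rooted polynomials. None of these results is quoted in our proofs of Theorems \ref{thm_main} and \ref{thm_lip}. We keep from \cite{JM} the plan of showing that the discriminants hardly depend on the phase and are rarely close to $\pm2$.

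The main step is as follows. For almost every $E\in\cZ$, Kotani theory gives a positive quadratic form, integrable in $\theta$, which the transfer matrices of frequency $\alpha$ preserve. Smoothing it on a scale $h$ spoils the invariance by $O(h)$ per step, on average. Replacing $\alpha$ by a convergent $p/q$ then costs a further $\abs{\alpha-p/q}\cdot o(1/h)$ per step. With $h=\epsilon/q$, the error over a whole period is $O(\epsilon)+o(1)$. So the monodromy matrix is nearly an isometry at \emph{every} phase, and this controls both its trace and the derivative of its trace.

Section \ref{sec_prelim} lists the standard facts we use. The main step is carried out in Sec.~\ref{sec_chambers}. Section \ref{sec_level} contains the level set estimate, and Sec.~\ref{sec_pos} treats the energies in $\Sigma(\alpha)\setminus\cZ$, which matter only for $S_+$. The proofs are completed in Sec.~\ref{sec_proof}.

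\subsection{Explicit sequences}
Call $\alpha$ \emph{Diophantine} if there is an $r$ such that $q_{n+1}\le q_n^r$ for all large $n$. Call an infinite set $\cI\subseteq\N$ \emph{admissible} if
\begin{equation}\label{eq_adm}
\alpha\text{ is Diophantine,}\qquad\text{or}\qquad\sum_{n\in\cI}\frac{q_n}{q_{n+1}}<\infty .
\end{equation}
Admissible sets always exist. In the Diophantine case one can take $\N$. Otherwise one can take $\{n:q_{n+1}>q_n^r\}$ for any $r>1$, because $q_n$ grows at least exponentially.

These are the sequences specified in the remark following Theorem 1.1 of \cite{JM}. Moreover, an argument of Avila sketched in \cite[Sec.~1.1]{JM} gives part (i) along all convergents. If one quotes \cite{AFK}, as those arguments do, then a few lines can replace Sec.~\ref{sec_chambers}, and both refinements follow. We include these lines in Sec.~\ref{subsec_explicit}.

\begin{prop}\label{prop_explicit}
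In Theorem \ref{thm_main}, part (i) holds along all convergents, and part (ii) holds along every admissible set.
\end{prop}

\subsection{Earlier work}
Outside the analytic class, Zhao \cite{Z1,Z2} obtained results for potentials with sufficiently many derivatives. Cheng, Ge, You and Zhou \cite{CGYZ} proved part (i) for all irrational frequencies in a range of Gevrey classes, by extending the renormalization and KAM argument. For analytic $v$, Jitomirskaya, Li and Shao \cite{JLS} recently proved that $\abs{S_-(\beta_n)\triangle S_-(\beta)}\to0$ whenever $\beta_n\to\beta$; see \cite{GK} for the almost Mathieu case. This gives another proof of part (i), also based on \cite{AFK}. We do not treat such arbitrary sequences, since we use $\abs{\alpha-p_n/q_n}\le q_n^{-2}$.

The closest precedent for Sec.~\ref{sec_chambers} is due to Avila and Krikorian \cite{AK1,AK2}. They showed that an $L^2$ conjugacy to rotations controls $n$-step transfer matrices on intervals of length $O(1/n)$ around almost every phase, and forces the limits of renormalization to be rotations. The convolution is a direct way to get a conclusion of this kind for the periodic approximants. Smoothing of an integrable invariant metric also appears, in a study of almost reducibility, in \cite{IM}. Section \ref{sec_pos} is a shortened form of the argument of Jitomirskaya--Krasovsky \cite{JK} and Jitomirskaya--Mavi \cite{JMa}, combined with the band counting of \cite{AMS,La}. Upper bounds on the limit of $S_-$ go back to Last \cite{La} and Shamis \cite{Sh}.

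\section{Preliminaries}\label{sec_prelim}

Let $K$ be the Lipschitz constant of $v$, so that $v'$ exists almost everywhere and $\abs{v'}\le K$. All spectra lie in $J=[-2-\norm{v}_\infty,2+\norm{v}_\infty]$. The convergents are in lowest terms and satisfy
\begin{equation}\label{eq_cf}
\abs{\alpha-p_n/q_n}<\frac1{q_nq_{n+1}}\le\frac1{q_n^2}.
\end{equation}
For a real energy $E$ and a frequency $\beta$, both suppressed from the notation, put
\[
A(\theta)=\begin{pmatrix}E-v(\theta)&-1\\1&0\end{pmatrix},\qquad
A_k(\theta)=A(\theta+(k-1)\beta)\cdots A(\theta),\qquad A_0=I.
\]
The Lyapunov exponent is
\[
L(\beta,E)=\lim_{k\to\infty}\frac1k\int_\T\log\norm{A_k}\ud\theta=\inf_{k\ge1}\frac1k\int_\T\log\norm{A_k}\ud\theta ,
\]
and $\cZ=\{E\in\R:L(\alpha,E)=0\}$. The density of states measure $\mathrm{d}N_\beta$ is the average over $\theta$ of the spectral measures of $H_{\beta,\theta}$ at $\delta_0$.

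For $\beta=p_n/q_n$, the discriminant is $t_n(\theta,E)=\tr A_{q_n}(\theta)$. By cyclicity of the trace it has period $1/q_n$ in $\theta$. By Floquet theory, the spectrum of $H_{p_n/q_n,\theta}$ is purely absolutely continuous and equals $\{E:\abs{t_n(\theta,E)}\le2\}$. It consists of $q_n$ bands whose endpoints are continuous in $\theta$. Hence $S_+(p_n/q_n)$ is a union of $q_n$ closed intervals, and
\begin{equation}\label{eq_sminus}
S_-(p_n/q_n)=\{E:\max_\theta\abs{t_n(\theta,E)}\le2\}\subseteq\{E:L(p_n/q_n,E)=0\}.
\end{equation}

\begin{fact}\label{fact_std}
The following hold for every continuous $v$.
\begin{itemize}
\item[(a)] (Thouless formula \cite{AS}) For all $\beta$, $L(\beta,E)=\int\log\abs{E-x}\ud N_\beta(x)$.
\item[(b)] (\cite{Jo,Zh}) $E\in S_+(\beta)$ if and only if $H_{\beta,\theta}u=Eu$ has a nonzero bounded solution for some $\theta$.
\item[(c)] (\cite{Fu}) At frequency $\alpha$, for each $E$ and $\eta>0$ there is a $C$ such that $\norm{A_k(\theta)}\le Ce^{(L(\alpha,E)+\eta)k}$ for all $\theta$ and all $k\ge0$.
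\end{itemize}
\end{fact}

For rational $\beta$, (a) is the periodic Thouless formula averaged over $\theta$, and (b) is Floquet theory. After a shift and a rescaling, the solution in (b) can be taken real with
\begin{equation}\label{eq_norm}
u_0=1,\qquad \abs{u_j}\le2\quad(j\in\Z).
\end{equation}

For $\im z>0$, let $G(z,\theta)=\langle\delta_0,(H_{\alpha,\theta}-z)^{-1}\delta_0\rangle$. Let $m(z,\theta)=-u_{-1}/u_0$, where $u\ne0$ solves $H_{\alpha,\theta}u=zu$ and is square summable at $-\infty$. The difference equation gives
\begin{equation}\label{eq_ric}
m(z,\theta+\alpha)^{-1}=v(\theta)-z-m(z,\theta).
\end{equation}
We use the following part of Kotani theory \cite{K1,Si,K2}. It holds for all bounded ergodic potentials. In this form it can be found in \cite[Theorem 5 and its proof]{Da}.

\begin{fact}\label{fact_kotani}
For almost every $E\in\cZ$, the limit $m(\theta)=m(E+i0,\theta)$ exists and has positive imaginary part for almost every $\theta$, and
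\begin{gather}
\im G(E+i0,\theta)=\frac1{2\im m(\theta)}\quad\text{for almost every }\theta,\label{eq_k1}\\
\lim_{\eta\downarrow0}\int_\T\im G(E+i\eta,\theta)\ud\theta=\pi N_\alpha'(E)=\int_\T\im G(E+i0,\theta)\ud\theta<\infty .\label{eq_k2}
\end{gather}
\end{fact}

Finally, $\Sigma_{\mathrm{ac}}(\alpha)$ is the essential closure of $\cZ$ by the Ishii--Pastur--Kotani theorem \cite[Theorem 4]{Da}. If $v$ is analytic, $L$ is jointly continuous at every point $(\alpha,E)$ with $\alpha$ irrational \cite{BJ}. Then $\cZ$ is closed, so it differs from its essential closure by a null set. This identification, also made in \cite{JM}, is the only use of analyticity in our proof of Theorem \ref{thm_main}.

\section{A substitute for Chambers' formula}\label{sec_chambers}

For the subcritical almost Mathieu operator, Chambers' formula shows that $t_n$ is nearly independent of the phase. We need only a qualitative statement of this kind, together with an upper bound on $\abs{t_n}$. Both are measured by
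\begin{equation}\label{eq_omega}
\omega_n(E)=\max_{\theta,\tilde\theta}\abs{t_n(\theta,E)-t_n(\tilde\theta,E)}+\max_\theta\big(\abs{t_n(\theta,E)}-2\big)_+ .
\end{equation}

\begin{prop}\label{prop_chambers}
For almost every $E\in\cZ$, $\omega_n(E)\to0$.
\end{prop}

We first restate Fact \ref{fact_kotani} in the form in which it is used.

\begin{lemma}\label{lem_form}
For almost every $E\in\cZ$ there is an integrable function $M$ on $\T$, with values in the real positive definite $2\times2$ matrices of determinant one, such that
\begin{equation}\label{eq_inv}
A(\theta)^TM(\theta+\alpha)A(\theta)=M(\theta)\quad\text{for almost every }\theta .
\end{equation}
Its entry $b=M_{22}$ satisfies $\int_\T v'b\ud\theta=0$.
\end{lemma}

\begin{proof}
Define $\langle x,M(\theta)x\rangle=\abs{m(\theta)x_1+x_2}^2/\im m(\theta)$ for $x\in\R^2$. This form is positive and has determinant one. Write $\tilde m=m(\theta+\alpha)$ and $y=A(\theta)x$. By \eqref{eq_ric},
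\[
\tilde my_1+y_2=-\tilde m\,(m(\theta)x_1+x_2),\qquad \im\tilde m=\abs{\tilde m}^2\im m(\theta),
\]
which gives \eqref{eq_inv}. Also $M_{11}(\theta+\alpha)=b(\theta)=1/\im m(\theta)$, so $M$ is integrable by \eqref{eq_k1} and \eqref{eq_k2}.

With $H=H_{\alpha,\theta}$, the derivative of the periodic function $\theta\mapsto\langle\delta_0,H^{k+1}\delta_0\rangle$ has integral zero. That is,
\[
0=\sum_{l=0}^k\sum_j\int_\T v'(\theta+j\alpha)\langle\delta_0,H^l\delta_j\rangle\langle\delta_j,H^{k-l}\delta_0\rangle\ud\theta
=(k+1)\int_\T v'(\theta)\langle\delta_0,H^k\delta_0\rangle\ud\theta ,
\]
where we substituted $\theta-j\alpha$ for $\theta$ in each term. By the Neumann series and analytic continuation, $\int_\T v'(\theta)G(z,\theta)\ud\theta=0$ whenever $\im z>0$. By \eqref{eq_k1}, \eqref{eq_k2} and Scheff\'e's lemma, the positive functions $\im G(E+i\eta,\cdot)$ converge to $b/2$ in $L^1(\T)$. Hence $\int_\T v'b\ud\theta=0$.
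\end{proof}

For $f\in L^1(\T)$, scalar or matrix valued, and for $h>0$ and $q\in\N$, set
\[
f_h(\theta)=\int_\R g_h(s)f(\theta+s)\ud s,\quad g_h(s)=\frac{e^{-\abs s/h}}{2h},\qquad
\Pi f(\theta)=\frac1q\sum_{j=0}^{q-1}f\Big(\theta+\frac jq\Big).
\]
The function $f_h$ is $C^1$. The kernel is chosen because $\abs{g_h'}=g_h/h$, so that
\begin{equation}\label{eq_harnack}
\abs{f_h'}\le f_h/h\qquad\text{for scalar }f\ge0 .
\end{equation}

\begin{lemma}\label{lem_avg}
Fix $f\in L^1(\T)$ and $\epsilon>0$, and let $h=\epsilon/q$. As $q\to\infty$, $\Pi f\to\int_\T f$ in $L^1(\T)$, while $\Pi f_h\to\int_\T f$ and $\Pi\norm{hf_h'}\to0$ uniformly on $\T$. Here $\norm{\cdot}$ is the pointwise norm.
\end{lemma}

\begin{proof}
Working entrywise, we may take $f$ scalar. All three claims are clear for trigonometric polynomials. By density, it suffices to bound each of the three expressions by a multiple of $\norm f_{L^1}$, uniformly in $q$. The operator $\Pi$ is a contraction of $L^1$. Both $\abs{\Pi f_h}$ and $\Pi\abs{hf_h'}$ are at most $F=\Pi(\abs f_h)$, the average of the smoothing of $\abs f$. This function has period $1/q$ and mean $\norm f_{L^1}$, and $\abs{F'}\le F/h$ by \eqref{eq_harnack}. Thus $F\le e^{1/\epsilon}\norm f_{L^1}$ everywhere.
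\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_chambers}]
Fix $E$ and $M$ as in Lemma \ref{lem_form}, and a small $\epsilon>0$. Write
\[
q=q_n,\qquad\beta=p_n/q_n,\qquad h=\epsilon/q,\qquad\theta_j=\theta+j\beta,\qquad t=t_n(\cdot,E).
\]
The matrices $A_j$ are taken at frequency $\beta$. Note that $\sum_{j=0}^{q-1}f(\theta_j)=q\,\Pi f(\theta)$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $K$ and $\int_\T\tr M$. The index $n$ is large depending on $\epsilon$ and $E$.

Define norms on $\R^2$, and a weight, by
\[
\norm x_\theta^2=\langle x,M_h(\theta)x\rangle,\qquad\lambda=5\tr M_{2h}.
\]
Since $g_h\le5g_{2h}$ and $s^2g_h(s)\le5h^2g_{2h}(s)$,
\begin{equation}\label{eq_lambda}
\tr M_h\le\lambda,\qquad\int_\R s^2g_h(s)\tr M(\theta+s)\ud s\le h^2\lambda(\theta).
\end{equation}
Lemma \ref{lem_avg}, with $2\epsilon$ in place of $\epsilon$, gives $\Pi\lambda\le C$ for large $n$. The function $\sqrt{\det}$ is concave on positive $2\times2$ matrices, so $\det M_h\ge1$ by Jensen's inequality. The smaller eigenvalue of $M_h$ is therefore at least $1/\lambda$, and the Euclidean norm obeys
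\begin{equation}\label{eq_compare}
\abs x^2\le\lambda(\theta)\norm x_\theta^2 .
\end{equation}

\smallskip
\emph{Step 1: the transfer matrices are almost isometries.} We show that
\begin{equation}\label{eq_iso}
\norm{A_j(\theta)x}_{\theta_j}=(1+O(\epsilon))\norm x_\theta\qquad\text{for all }\theta\in\T,\ x\in\R^2,\ 0\le j\le q .
\end{equation}
By \eqref{eq_inv},
\[
\norm{A(\theta)x}_{\theta+\alpha}^2=\int_\R g_h(s)\,\big|M(\theta+s)^{1/2}A(\theta+s)^{-1}A(\theta)x\big|^2\ud s .
\]
The vector $A(\theta+s)^{-1}A(\theta)x=x+(v(\theta)-v(\theta+s))x_1e_2$ is within $K\abs s\abs x$ of $x$. The triangle inequality in $L^2(g_h\ud s)$, followed by \eqref{eq_lambda} and \eqref{eq_compare}, gives
\begin{equation}\label{eq_err1}
\big|\norm{A(\theta)x}_{\theta+\alpha}-\norm x_\theta\big|\le Kh\lambda(\theta)^{1/2}\abs x\le Kh\lambda(\theta)\norm x_\theta .
\end{equation}
Here $Kh\lambda\le K\epsilon\,\Pi\lambda\le\frac12$, because $\epsilon$ is small.

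Next we move the base point from $\theta+\alpha$ to $\theta+\beta$. For $x\neq0$, \eqref{eq_harnack} and \eqref{eq_compare} give
\begin{equation}\label{eq_err2}
h\,\big|\partial_\theta\log\norm x_\theta\big|\le\min\{1,\lambda\norm{hM_h'}\}\le w,\qquad w:=\big(\lambda\norm{hM_h'}\big)^{1/2}.
\end{equation}
By Cauchy--Schwarz and Lemma \ref{lem_avg}, $(\Pi w)^2\le\Pi\lambda\cdot\Pi\norm{hM_h'}\to0$ uniformly. Together, \eqref{eq_err1} and \eqref{eq_err2} yield
\[
\left|\log\frac{\norm{A(\theta)x}_{\theta+\beta}}{\norm x_\theta}\right|\le2Kh\lambda(\theta)+\frac1h\left|\int_\alpha^\beta w(\theta+s)\ud s\right| .
\]
The sum of the right side over the phases $\theta_0,\dots,\theta_{q-1}$ is at most
\[
2K\epsilon\,\Pi\lambda(\theta)+\epsilon^{-1}q^2\abs{\alpha-\beta}\,\max_\T\Pi w .
\]
By \eqref{eq_cf} this is $O(\epsilon)$ for large $n$, which proves \eqref{eq_iso}.

\smallskip
\emph{Step 2: the size of the trace.} Let $T=A_q(\theta)$. Since $\theta_q=\theta$ in $\T$, \eqref{eq_iso} says that the matrix $M_h(\theta)^{1/2}\,T\,M_h(\theta)^{-1/2}\in SL(2,\R)$ has singular values $1+O(\epsilon)$. So it is within $O(\epsilon)$ of the rotation by some angle $\phi$. Consequently
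\begin{equation}\label{eq_size}
\abs{t(\theta)}\le2+C\epsilon ,
\end{equation}
and, for all $x\in\R^2$,
\begin{equation}\label{eq_area}
\det(Tx,x)=(c(\theta)+O(\epsilon))\norm x_\theta^2 .
\end{equation}
The number $c(\theta)=-(\det M_h(\theta))^{-1/2}\sin\phi$ does not depend on $x$, and $\abs{c(\theta)}\le1$.

\smallskip
\emph{Step 3: the oscillation of the trace.} We have $A'=v'Ae_2e_1^T$. Put $y_j=A_j(\theta)^{-1}e_2$. By the product rule, for almost every $\theta$,
\[
t'(\theta)=\sum_{j=0}^{q-1}v'(\theta_j)\tr\big(TA_j^{-1}e_2e_1^TA_j\big)=\sum_{j=0}^{q-1}v'(\theta_j)\det(Ty_j,y_j).
\]
The second equality holds because $e_1^TA_jTy_j=\det(A_jTy_j,A_jy_j)$ and $\det A_j=1$. By \eqref{eq_iso}, $\norm{y_j}_\theta^2=(1+O(\epsilon))\norm{e_2}_{\theta_j}^2=(1+O(\epsilon))\,b_h(\theta_j)$. Inserting this and \eqref{eq_area} gives
\[
q^{-1}\abs{t'}\le\abs{\Pi(v'b_h)}+C\epsilon\,\Pi b_h .
\]
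Since $t$ is Lipschitz and has period $1/q$,
\[
\max t-\min t\le\frac1q\int_\T\abs{t'}\ud\theta\le\norm{\Pi(v'b)}_{L^1}+K\norm{b_h-b}_{L^1}+C\epsilon .
\]
The first term on the right tends to zero by Lemma \ref{lem_avg}, since $\int_\T v'b=0$. The second tends to zero since $h\to0$. With \eqref{eq_size} we obtain $\limsup_n\omega_n(E)\le C\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Level sets of the discriminants}\label{sec_level}

An estimate of the following type is derived in \cite[Sec.~6]{JM} from a theorem on polynomials with real roots. It also follows directly from the self-adjointness of the Floquet matrices.

\begin{lemma}\label{lem_level}
There is an absolute constant $C$ such that, for all $n$ and $0<\epsilon\le1$, the set
\[
X_n(\epsilon)=\big\{E\in\R:\ 2-\epsilon\le\abs{t_n(0,E)}\le2+\epsilon\big\}
\]
has measure at most $C\sqrt\epsilon$.
\end{lemma}

\begin{proof}
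Let $q=q_n$. On $\ell^2(\Z/q\Z)$, let $(Wf)_j=f_{j+1}$ and $(Vf)_j=v(jp_n/q)f_j$, and put
\[
F(\xi)=e^{i\xi/q}W+e^{-i\xi/q}W^{-1}+V,\qquad\xi\in\mathbb{C}.
\]
If $E\in X_n(\epsilon)$, then $t_n(0,E)=2\cos\xi$ for a complex $\xi$ with $\abs{\xi-\kappa}\le2\sqrt\epsilon$, where $\kappa$ is $0$ or $\pi$. The monodromy matrix has the eigenvalue $e^{i\xi}$, so $H_{p_n/q,0}u=Eu$ has a solution $u\neq0$ with $u_{j+q}=e^{i\xi}u_j$. Then $f_j=e^{-ij\xi/q}u_j$ has period $q$, and $F(\xi)f=Ef$.

The matrix $F(\kappa)$ is self-adjoint and $\norm{F(\xi)-F(\kappa)}\le C\sqrt\epsilon/q$. Hence $E$ is within $C\sqrt\epsilon/q$ of one of the at most $2q$ eigenvalues of $F(0)$ and $F(\pi)$.
\end{proof}

\section{Energies with positive Lyapunov exponent}\label{sec_pos}

\begin{prop}\label{prop_pos}
Let $\cI$ be admissible. Almost every $E\in\Sigma(\alpha)\setminus\cZ$ belongs to $S_+(p_n/q_n)$ for all large $n\in\cI$.
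\end{prop}

As in \cite{JK,JMa}, the proof cuts off a solution at two sites where it is small.

\begin{lemma}\label{lem_pos}
Let $E\in\Sigma(\alpha)\setminus\cZ$ and $\tau>0$. For all large $l$ and all $\beta\in\R$,
\[
\dist(E,S_+(\beta))\le Kq_l\abs{\alpha-\beta}+q_l^{-\tau}.
\]
\end{lemma}

\begin{proof}
Transfer matrices are now taken at frequency $\alpha$. Write $L=L(\alpha,E)>0$ and $q=q_l$. Fix $\eta>0$ with $L-\eta>3\eta\tau$, and let $k=\lfloor(3\eta)^{-1}\log(q/3)\rfloor$. Then
\[
3/q\le e^{-3\eta k},\qquad e^{-(L-\eta)k}=o(q^{-\tau}).
\]
By the definition of $L$, $\norm{A_{2k}}\ge e^{2kL}$ at some phase. By Fact \ref{fact_std}(c) and the product rule, $\norm{A_{2k}'}\le Cke^{2k(L+\eta)}$. So, for large $l$, we have $\norm{A_{2k}}\ge\frac12e^{2kL}$ on a closed arc $\Gamma$ of length $3/q$. By \eqref{eq_cf}, any $q$ consecutive points of an orbit of the rotation by $\alpha$ are within $1/q$ of $q$ equally spaced points. One of them therefore lies in $\Gamma$.

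For $P,Q\in SL(2,\R)$ and $x\in\R^2$,
\begin{equation}\label{eq_pq}
\abs x\,\norm{PQ}\le\abs{Px}\,\norm Q+\norm P\,\abs{Q^{-1}x}.
\end{equation}
Indeed, if $x,y$ are orthonormal, then $PQ=(Px)(Q^Tx)^T+(Py)(Q^Ty)^T$ and $\abs{Q^Ty}=\abs{Q^{-1}x}$.

Choose $\theta$ and a solution of $H_{\alpha,\theta}u=Eu$ satisfying \eqref{eq_norm}, and let $U_j=(u_j,u_{j-1})^T$. Suppose $\theta+(j-k)\alpha\in\Gamma$. Apply \eqref{eq_pq} with $x=U_j$, $P=A_k(\theta+j\alpha)$ and $Q=A_k(\theta+(j-k)\alpha)$. The vectors $Px=U_{j+k}$ and $Q^{-1}x=U_{j-k}$ are bounded, so
\[
\abs{U_j}\le Ce^{(L+\eta)k}e^{-2kL}=o(q^{-\tau}).
\]
There are such indices $j_-\in(-q,0]$ and $j_+\in(0,q]$. Let $\psi$ equal $u$ on $[j_-,j_+)$ and zero elsewhere. Then $\norm\psi\ge1$ and, for large $l$,
\[
\norm{(H_{\alpha,\theta}-E)\psi}\le\abs{U_{j_-}}+\abs{U_{j_+}}\le q^{-\tau},\qquad
\norm{(H_{\beta,\theta}-H_{\alpha,\theta})\psi}\le Kq\abs{\alpha-\beta}\,\norm\psi .
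\]
Since $H_{\beta,\theta}$ is self-adjoint, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_pos}]
We claim that every $E\in\Sigma(\alpha)\setminus\cZ$ satisfies
\[
\dist(E,S_+(p_n/q_n))\le d_n\qquad\text{for all large }n,
\]
where the numbers $d_n$ do not depend on $E$ and $\sum_{n\in\cI}q_nd_n<\infty$.

If the series in \eqref{eq_adm} converges, apply Lemma \ref{lem_pos} with $l=n$ and $\tau=2$. This gives the claim with $d_n=K/q_{n+1}+q_n^{-2}$. If $\alpha$ is Diophantine with exponent $r$, take $\tau=4r$ and the largest $l$ with $q_l\le q_n^{1/2}$. For large $n$ we have $q_l^r\ge q_{l+1}>q_n^{1/2}$, so the claim holds with $d_n=Kq_n^{-3/2}+q_n^{-2}$.

Since $S_+(p_n/q_n)$ is a union of $q_n$ closed intervals, the points outside it and within distance $d_n$ of it form a set of measure at most $2q_nd_n$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

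\section{Proof of Theorems \ref{thm_main} and \ref{thm_lip}}\label{sec_proof}

As explained in Sec.~\ref{sec_prelim}, it suffices to prove Theorem \ref{thm_lip}. We start with $S_-$. If $E\notin S_-(p_n/q_n)$, then $\abs{t_n(\theta,E)}>2$ for some $\theta$. So by \eqref{eq_omega}, for $0<\epsilon\le1$,
\begin{equation}\label{eq_incl}
\cZ\setminus S_-(p_n/q_n)\subseteq\{E\in\cZ:\omega_n(E)>\epsilon\}\cup X_n(\epsilon).
\end{equation}
The measure of the first set on the right tends to zero by Proposition \ref{prop_chambers}, since $\cZ$ is bounded. The second has measure at most $C\sqrt\epsilon$ by Lemma \ref{lem_level}. Hence $\abs{\cZ\setminus S_-(p_n/q_n)}\to0$.

For the other difference, note that the measures $\mathrm{d}N_\beta$ are supported in $J$ and have moments continuous in $\beta$. So they depend weakly continuously on $\beta$. On bounded sets, $\log\abs{\cdot}$ is an $L^1$ limit of continuous functions. The Thouless formula therefore shows that $L(p_n/q_n,\cdot)\to L(\alpha,\cdot)$ in $L^1(J)$. By \eqref{eq_sminus}, for every $\gamma>0$,
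\[
\abs{S_-(p_n/q_n)\setminus\cZ}\le\abs{\{E\in J:0<L(\alpha,E)<\gamma\}}+\gamma^{-1}\norm{L(p_n/q_n,\cdot)-L(\alpha,\cdot)}_{L^1(J)}.
\]
Letting $n\to\infty$ and then $\gamma\to0$ completes the proof of \eqref{eq_meas}.

Now choose a subsequence of an admissible set along which the measures in \eqref{eq_meas} are summable. Along it, $S_-(p_n/q_n)\to\cZ$ by the Borel--Cantelli lemma. In particular, almost every $E\in\cZ$ eventually lies in $S_+(p_n/q_n)$. By Proposition \ref{prop_pos}, so does almost every $E\in\Sigma(\alpha)\setminus\cZ$.

Conversely, suppose $E\in S_+(p_n/q_n)$ for infinitely many $n$. For each such $n$, Fact \ref{fact_std}(b) provides a phase and a solution satisfying \eqref{eq_norm}. Along a subsequence the phases converge to some $\theta$, and the solutions converge pointwise to a nonzero bounded solution of $H_{\alpha,\theta}u=Eu$. Thus
\begin{equation}\label{eq_upper}
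\limsup_{n\to\infty}S_+(p_n/q_n)\subseteq\Sigma(\alpha).
\end{equation}
So $S_+(p_n/q_n)\to\Sigma(\alpha)$ along the chosen subsequence. This proves Theorem \ref{thm_lip}, and with it Theorem \ref{thm_main}.\qed

\subsection{Proof of Proposition \ref{prop_explicit}}\label{subsec_explicit}
Here, and only here, we quote the theorem of \cite{AFK}. It states that if $v$ is analytic and $\alpha$ is irrational, then for almost every $E\in\cZ$ there is an analytic $B:\T\to SL(2,\R)$ such that $B(\theta+\alpha)^{-1}A(\theta)B(\theta)$ is a rotation $R_{\phi(\theta)}$ for every $\theta$. Since $A$ is homotopic to a constant, the angle $\phi$ can be taken to be a real analytic function on $\T$.

By \eqref{eq_cf}, $B(\theta+p_n/q_n)^{-1}A(\theta)B(\theta)=R_{\phi(\theta)}+O(q_n^{-2})$, with a constant depending on $E$. Multiplying over a period, and using the decay of the Fourier coefficients of $\phi$, we get, uniformly in $\theta$,
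\[
t_n(\theta,E)=2\cos\Big(\sum_{j=0}^{q_n-1}\phi(\theta+j/q_n)\Big)+O(q_n^{-1})=2\cos\Big(q_n\int_\T\phi\Big)+O(q_n^{-1}).
\]
Hence $\omega_n(E)\le q_n^{-1/2}$ for large $n$. By Lemma \ref{lem_level}, $\sum_n\abs{X_n(q_n^{-1/2})}<\infty$. So \eqref{eq_incl} and the Borel--Cantelli lemma show that almost every $E\in\cZ$ lies in $S_-(p_n/q_n)$ for all large $n$.

Conversely, as observed in \cite{Sh}, an energy lying in infinitely many of the sets $S_-(p_n/q_n)$ belongs to $\cZ$, by \eqref{eq_sminus} and the continuity of $L$ \cite{BJ}. This gives part (i) along all convergents. Part (ii) along any admissible set follows from part (i), Proposition \ref{prop_pos} and \eqref{eq_upper}.\qed

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015), 1--54.

\bibitem{AFK} A. Avila, B. Fayad and R. Krikorian, \emph{A KAM scheme for $SL(2,\R)$ cocycles with Liouvillean frequencies}, Geom. Funct. Anal. 21 (2011), 1001--1019.

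\bibitem{AK1} A. Avila and R. Krikorian, \emph{Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles}, Ann. of Math. 164 (2006), 911--940.

\bibitem{AK2} A. Avila and R. Krikorian, \emph{Monotonic cocycles}, Invent. Math. 202 (2015), 271--331.

\bibitem{AMS} J. Avron, P. van Mouche and B. Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. 132 (1990), 103--118.

\bibitem{AS} J. Avron and B. Simon, \emph{Almost periodic Schr\"odinger operators II. The integrated density of states}, Duke Math. J. 50 (1983), 369--391.

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. 108 (2002), 1203--1218.

\bibitem{CGYZ} H. Cheng, L. Ge, J. You and Q. Zhou, \emph{Global rigidity for ultra-differentiable quasiperiodic cocycles and its spectral applications}, arXiv:2101.11150.

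\bibitem{Da} D. Damanik, \emph{Lyapunov exponents and spectral analysis of ergodic Schr\"odinger operators: a survey of Kotani theory and its applications}, Proc. Sympos. Pure Math. 76, Amer. Math. Soc., 2007; arXiv:math-ph/0605054.

\bibitem{Fu} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.

\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Generalized Aubry--Andr\'e formula and continuity of the intersection spectrum of the almost Mathieu operator}, arXiv:2604.23852.

\bibitem{IM} \emph{Invariant metrics and almost reducibility of analytic matrix cocycles}, preprint, arXiv:2612.42696.

\bibitem{JK} S. Jitomirskaya and I. Krasovsky, \emph{Continuity of the measure of the spectrum for discrete quasiperiodic operators}, Math. Res. Lett. 9 (2002), 413--421.

\bibitem{JLS} S. Jitomirskaya, X. Li and L. Shao, \emph{Continuity of the intersection spectrum}, arXiv:2612.27175.

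\bibitem{JM} S. Jitomirskaya and C. A. Marx, \emph{Analytic quasi-periodic Schr\"odinger operators and rational frequency approximants}, Geom. Funct. Anal. 22 (2012), 1407--1443; arXiv:1201.4199.

\bibitem{JMa} S. Jitomirskaya and R. Mavi, \emph{Continuity of the measure of the spectrum for quasiperiodic Schr\"odinger operators with rough potentials}, Comm. Math. Phys. 325 (2014), 585--601.

\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.

\bibitem{K1} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem{K2} S. Kotani, \emph{Generalized Floquet theory for stationary Schr\"odinger operators in one dimension}, Chaos Solitons Fractals 8 (1997), 1817--1854.

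\bibitem{La} Y. Last, \emph{A relation between a.c. spectrum of ergodic Jacobi matrices and the spectra of periodic approximants}, Comm. Math. Phys. 151 (1993), 183--192.

\bibitem{LS} Y. Last and B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999), 329--367.

\bibitem{Sh} M. Shamis, \emph{Some connections between almost periodic and periodic discrete Schr\"odinger operators with analytic potentials}, J. Spectr. Theory 1 (2011), 349--362.

\bibitem{Si} B. Simon, \emph{Kotani theory for one dimensional stochastic Jacobi matrices}, Comm. Math. Phys. 89 (1983), 227--234.

\bibitem{Zh} Z. Zhang, \emph{Uniform hyperbolicity and its relation with spectral analysis of 1D discrete Schr\"odinger operators}, J. Spectr. Theory 10 (2020), 1471--1517.

\bibitem{Z1} X. Zhao, \emph{On Last's intersection spectrum conjecture}, Nonlinearity 32 (2019).

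\bibitem{Z2} X. Zhao, \emph{Continuity of the spectrum of quasi-periodic Schr\"odinger operators with finitely differentiable potentials}, Ergodic Theory Dynam. Systems 40 (2020).

\end{thebibliography}

\end{document}
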